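\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cd}{cd}
\newcommand{\sL}{\mathscr{L}}

\begin{document}

\title{Not all Banach spaces have flat precovers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flat Banach spaces are the $\sL_1$-spaces. We prove that a Banach space has a flat precover exactly when its cotorsion dimension is finite, and that this fails for a subspace of $\ell_1$. The reason is that an $\sL_{1,\lambda}$-space has cotorsion dimension at most $\lambda-1$. It follows that no single $\lambda$ serves for all $\sL_1$-spaces up to isomorphism, and that no $\sL_1$-space contains complemented copies of all the separable ones.
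\end{abstract}
\maketitle

\section{Introduction}

A flat precover of an object $X$ is a morphism from a flat object to $X$ through which every other such morphism factors. Enochs \cite{En} asked whether every module has one. This became the flat cover conjecture, which Bican, El Bashir and Enochs \cite{BBE} proved for all rings; one of their proofs rests on a theorem of Eklof and Trlifaj \cite{ET}. Kelly carried the method over to exact categories such as that of ind-Banach spaces \cite{K1}, and has studied covers and envelopes for Banach modules \cite{K2}. The method needs infinite colimits, so it leaves the problem open for the category of Banach spaces and bounded operators.

In that category flatness is a classical notion. Recall from \cite{LP} that $F$ is an \emph{$\sL_{1,\lambda}$-space} if each finite-dimensional subspace of $F$ lies in a finite-dimensional subspace at Banach--Mazur distance at most $\lambda$ from some $\ell_1^n$, and an \emph{$\sL_1$-space} if this holds for some $\lambda$. These are precisely the spaces $F$ for which the projective tensor product $F\widehat\otimes-$ is exact; see \cite{CC,CCG,W}. As for modules, we call $Y$ \emph{cotorsion} if $\Ext^1(F,Y)=0$ for all flat $F$, and we write $\cd$ for the associated dimension (Definition \ref{d:cd}). The standard examples of $\sL_1$-spaces are due to Lindenstrauss \cite{L64,L70}: put $D_0=L_1[0,1]$, and let $D_k$ be the kernel of a metric surjection $\ell_1\to D_{k-1}$ for $k\ge1$. Our first result settles the precover problem.

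\begin{thmA}
The following are equivalent for a Banach space $X$.
\begin{enumerate}
\item $X$ has a flat precover.
\item $\cd X<\infty$.
\item There is an exact sequence $0\to X\to Y\to F\to0$ with $Y$ cotorsion and $F$ flat.
\item There is an exact sequence $0\to Y\to F\to X\to0$ with $Y$ cotorsion and $F$ flat.
\end{enumerate}
The subspace $(\bigoplus_{k\ge1}D_k)_{\ell_1}$ of $\ell_1$ satisfies none of these conditions.
\end{thmA}

Behind this lies a question about the constant $\lambda$. The spaces that are $\sL_{1,\lambda}$ for all $\lambda>1$ are the spaces $L_1(\mu)$ \cite{LP}. For $\lambda$ close to $1$, Zippin \cite{Z} showed that an infinite-dimensional $\sL_{1,\lambda}$-subspace of $\ell_1$ is isomorphic to $\ell_1$, and Alspach and Johnson \cite{AJ} showed that an $\sL_{1,\lambda}$-subspace of $L_1(\mu)$ is complemented. In the other direction, the spaces $D_k$ are mutually non-isomorphic \cite{L70}, and Johnson and Lindenstrauss \cite{JL} constructed a continuum of separable $\sL_1$-spaces. None of this decides whether large constants are ever needed. Is there one $\lambda$ such that every $\sL_1$-space is isomorphic to an $\sL_{1,\lambda}$-space, or at least to a complemented subspace of one? We know of no earlier answer to this question or to the precover problem, and we do not know who first asked them.

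Let $\gamma(F)$ be the constant of factorization of the inclusion $F\to F^{**}$ through a space $L_1(\mu)$ (Definition \ref{d:gamma}). It is at most $\lambda$ for an $\sL_{1,\lambda}$-space. Its best value up to isomorphism and complementation turns out to be an integer.

\begin{thmB}
Every nonzero $\sL_1$-space $F$ has finite cotorsion dimension, and
\[
1+\cd F=\inf\{\gamma(G): F\text{ is isomorphic to a complemented subspace of }G\}.
\]
Moreover, $\cd D_k=k$ and $\gamma(D_k)=k+1$ for all $k\ge0$.
\end{thmB}

\begin{corC}
If $\lambda<k+1$, then $D_k$ is not isomorphic to a complemented subspace of an $\sL_{1,\lambda}$-space. Hence there is no $\lambda$ such that every separable $\sL_1$-space is isomorphic to an $\sL_{1,\lambda}$-space, and no $\sL_1$-space contains a complemented copy of every separable $\sL_1$-space.
\end{corC}

We obtain these results by embedding a flat space in a space $L_1(\mu)$ so that, up to operators factoring through such spaces, the quotient has a constant smaller by one. The tool is the $L$-projection of $L_1(\mu)^{**}$ onto $L_1(\mu)$, whose use for subspaces of $L_1$ is familiar from the work of Godefroy \cite{G}.

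\section{Preliminaries}

All Banach spaces are real. Operators are bounded and linear, subspaces are closed, and $X$ is regarded as a subspace of $X^{**}$. A \emph{metric surjection} is an operator that maps the open unit ball onto the open unit ball. A sequence of operators is \emph{exact} if it is exact as a sequence of vector spaces. The spaces $\ell_1(\Gamma)$ are projective, and every Banach space is the image of one of them under a metric surjection. The spaces $\ell_\infty(\Gamma)$ are injective, and every Banach space embeds isometrically in one of them. So the groups $\Ext^n(X,Y)$ are defined and have the usual long exact sequences in both variables; see \cite{CC,CCG}.

For a Banach space $Y$, let $\lambda(Y)\in[0,\infty]$ be the infimum of the $c\ge0$ such that every operator $f$ into $Y$ extends to any larger Banach space with norm at most $c\|f\|$. Thus $Y$ is injective if and only if $\lambda(Y)<\infty$. If $1_Y=rs$ with $s\colon Y\to Y'$ and $r\colon Y'\to Y$, then $\lambda(Y)\le\|r\|\|s\|\lambda(Y')$.

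An \emph{$L$-space} is a Banach space isometric to some $L_1(\mu)$. The following facts are standard; see \cite{La}, \cite{H} for ultraproducts, and \cite[Section IV.1]{HWW} for (3).

\begin{lem}\label{l:L}
\begin{enumerate}
\item Biduals, $\ell_1$-sums and ultraproducts of $L$-spaces are $L$-spaces, and so is $\ell_\infty(\Gamma)^*$. Every $L$-space is isometric to an $\ell_1$-sum of spaces $L_1(\mu)$ with $\mu$ a probability measure.
\item If $Z$ is an $L$-space, then $\lambda(Z^*)\le1$.
\item If $Z$ is an $L$-space, there is a projection $P$ of $Z^{**}$ onto $Z$ such that $\|z\|=\|Pz\|+\|z-Pz\|$ for all $z\in Z^{**}$.
\end{enumerate}
\end{lem}

\begin{df}\label{d:gamma}
For an operator $u\colon X\to Y$, let $\gamma(u)$ be the infimum of $\|a\|\|b\|$ over all $L$-spaces $Z$ and operators $a\colon X\to Z$, $b\colon Z\to Y^{**}$ with $bax=ux$ for all $x\in X$. It is $\infty$ if there are none. Put $\gamma(X)=\gamma(1_X)$, and call $X$ \emph{flat} if $\gamma(X)<\infty$.
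\end{df}

Note that $\gamma(X)\ge1$ if $X\neq0$. The next two lemmas are well known (compare \cite[Section 23]{DF}), and we include the short proofs.

\begin{lem}\label{l:dual}
For every Banach space $X$ we have $\gamma(X)=\lambda(X^*)$. If $X$ is an $\sL_{1,\lambda}$-space, then $\gamma(X)\le\lambda$.
\end{lem}

\begin{proof}
If $ba$ is the inclusion $X\to X^{**}$, then $a^*\circ b^*|_{X^*}=1_{X^*}$, so $\lambda(X^*)\le\gamma(X)$ by Lemma \ref{l:L}(2). Conversely, an isometric embedding $s\colon X^*\to\ell_\infty(\Gamma)$ has a left inverse $r$ of norm at most $\lambda(X^*)+\varepsilon$, and we may take $a=r^*|_X$ and $b=s^*$.

If $X$ is an $\sL_{1,\lambda}$-space, it is the directed union of finite-dimensional subspaces $E$ with isomorphisms $u_E\colon E\to\ell_1^{\dim E}$ such that $\|u_E\|\le\lambda$ and $\|u_E^{-1}\|\le1$. Let $Z$ be the ultraproduct of the spaces $\ell_1^{\dim E}$ along an ultrafilter refining the order filter. Put $ax=(u_Ex)_E$, and let $b((z_E)_E)$ be the weak$^*$ limit of $u_E^{-1}z_E$ in $X^{**}$.
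\end{proof}

By Lindenstrauss and Rosenthal \cite{LR}, $X^*$ is injective if and only if $X$ is an $\sL_1$-space. So the flat spaces of Definition \ref{d:gamma} are exactly the $\sL_1$-spaces.

A short exact sequence is \emph{pure} if its dual sequence splits. Part (3) below is the lifting principle of Lindenstrauss \cite{L64}.

\begin{lem}\label{l:pure}
Let $0\to K\to E\to F\to0$ be exact.
\begin{enumerate}
\item If $F$ is flat, then the sequence is pure.
\item If the sequence is pure, then $E$ is flat if and only if $K$ and $F$ are flat.
\item If $F$ is flat and $K$ is complemented in $K^{**}$, then the sequence splits.
\end{enumerate}
Furthermore:
\begin{enumerate}
\setcounter{enumi}{3}
\item If $a\colon X\to Z$ and $b\colon Z\to X^{**}$ satisfy $bax=x$ for all $x\in X$, then $0\to X\xrightarrow{a}Z\to Z/aX\to0$ is pure exact. In particular, every flat space embeds in an $L$-space with flat quotient.
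\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $F^*$ is injective, and (2) because $E^*\cong F^*\oplus K^*$. In (3), $K^{**}$ is complemented in $E^{**}$ by (1). Hence $K$ is complemented in $E^{**}$, and so in $E$. In (4), $a$ is bounded below and $b^*|_{X^*}$ is a right inverse of $a^*$. The last assertion then follows from (2).
\end{proof}

\begin{df}\label{d:cd}
A Banach space $Y$ is \emph{cotorsion} if $\Ext^1(F,Y)=0$ for all flat $F$. Its \emph{cotorsion dimension} $\cd Y$ is the least $n\ge0$ such that $\Ext^{n+1}(F,Y)=0$ for all flat $F$, and is $\infty$ if there is no such $n$.
\end{df}

By Lemma \ref{l:pure}, the kernel of a surjection from $\ell_1(\Gamma)$ onto a flat space is flat. Dimension shifting therefore gives $\Ext^i(F,Y)=0$ for all flat $F$ and all $i>\cd Y$. Two consequences will be used often. First, a complemented subspace of $Y$ has cotorsion dimension at most $\cd Y$. Second, if $0\to X\to Y\to X'\to0$ is exact and $Y$ is cotorsion, then $\Ext^{n+1}(F,X)\cong\Ext^n(F,X')$ for flat $F$ and $n\ge1$, so that
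\begin{equation}\label{e:shift}
\cd X\le n\iff\cd X'\le n-1\qquad(n\ge1).
\end{equation}
All $L$-spaces are cotorsion, by Lemmas \ref{l:L}(3) and \ref{l:pure}(3).

\begin{df}
Let $\mathcal F$ be a class of Banach spaces. An operator $\pi\colon F\to X$ with $F\in\mathcal F$ is an \emph{$\mathcal F$-precover} if every operator $F'\to X$ with $F'\in\mathcal F$ factors through $\pi$. It is an \emph{$\mathcal F$-cover} if, in addition, every $g\colon F\to F$ with $\pi g=\pi$ is invertible.
\end{df}

For Banach spaces only precovers are of interest. Indeed, a flat precover $\pi\colon F\to X$ is surjective, because $\mathbb R$ is flat. If $0\ne y\in\Ker\pi$ and $f\in F^*$ satisfies $f(y)=1$, then $g(x)=x-f(x)y$ satisfies $\pi g=\pi$ and is not injective. So only flat spaces have flat covers.

\section{Flat Banach spaces have finite cotorsion dimension}

Our induction runs over operators rather than spaces. We call $u\colon F\to F$ a \emph{stable identity} of $F$ if $1-u$ factors through an $L$-space. The identity itself is an example.

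\begin{lem}\label{l:step}
Let $u$ be a stable identity of a Banach space $F$, and let $C>\gamma(u)$. Then there is a pure exact sequence
\[
0\longrightarrow F\xrightarrow{\ a\ }Z\xrightarrow{\ q\ }F'\longrightarrow0,
\]
with $Z$ an $L$-space and $q$ a metric surjection, and there are operators $t\colon F'\to F'$, $\sigma\colon F'\to Z$ and $\rho\colon F'\to Z^{**}$ such that
\begin{enumerate}
\item $q\sigma=1-t$;
\item $q^{**}\rho x=tx$ for all $x\in F'$;
\item $\|\rho x\|+\|tx\|\le C\|x\|$ for all $x\in F'$.
\end{enumerate}
In particular, $F$ and $F'$ are flat, and $\|t\|\le C/2$.
\end{lem}

\begin{proof}
Choose an $L$-space $Z_0$ and operators $a_0\colon F\to Z_0$, $b_0\colon Z_0\to F^{**}$ with $b_0a_0=u$, $\|a_0\|<C$ and $\|b_0\|\le1$. Write $1-u=\beta\alpha$, where $\alpha\colon F\to W$, $\beta\colon W\to F$ and $W$ is an $L$-space. After rescaling $\alpha$ and $\beta$ we may assume that $\|a_0\|+\|\alpha\|\le C$. Let $Z=Z_0\oplus_1W$, and define $a\colon F\to Z$, $b\colon Z\to F^{**}$ and $c\colon Z\to F$ by
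\[
ax=(a_0x,\alpha x),\qquad b(z_0,w)=b_0z_0,\qquad c(z_0,w)=\beta w.
\]
Then $\|a\|\le C$, $\|b\|\le1$, $ba=u$ and $ca=1-u$. Thus $(b+c)a$ is the inclusion $F\to F^{**}$. By Lemma \ref{l:pure}(4) we obtain a pure exact sequence, with $F'=Z/aF$ and $q$ the quotient map. The spaces $F$ and $F'$ are flat by Lemma \ref{l:pure}(2).

Let $P$ be the projection of Lemma \ref{l:L}(3), and put
\[
A=a^{**}b\colon Z\to Z^{**},\qquad T=PA\colon Z\to Z,\qquad S=A-T\colon Z\to Z^{**}.
\]
Then
\begin{equation}\label{e:split}
\|Sz\|+\|Tz\|=\|Az\|\le C\|z\|\qquad(z\in Z).
\end{equation}
For $x\in F$ we have $Aax=a^{**}ux=aux$, and this vector lies in $Z$. Hence $Ta=au$ and $Sa=0$. So there are operators $t$ and $\rho$ on $F'$ with $tq=qT$ and $\rho q=-S$.

We have $(1-T-ac)a=a-au-a(1-u)=0$. Thus $1-T-ac=\sigma q$ for some $\sigma\colon F'\to Z$. Then $q\sigma q=q-qT=(1-t)q$, which gives (1).

Since $qa=0$, we have $q^{**}A=0$. Therefore $q^{**}\rho q=-q^{**}S=qT=tq$, which gives (2).

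If $x=qz$, then $\|\rho x\|+\|tx\|\le\|Sz\|+\|Tz\|\le C\|z\|$ by \eqref{e:split}. Taking the infimum over $z$ gives (3). Finally, $\|tx\|\le\|\rho x\|$ by (2), so $2\|tx\|\le C\|x\|$.
\end{proof}

If $t$ were an isometry, (2) and (3) would give $\gamma(t)\le C-1$. In general we get the same gain by averaging the powers of $t$.

\begin{lem}\label{l:average}
In the situation of Lemma \ref{l:step}, suppose that $C>1$. Then $F'$ has a stable identity $v$ with $\gamma(v)\le C-1$.
\end{lem}

\begin{proof}
Since $\|t\|\le C/2$, the series
\[
v=(C-1)\sum_{n\ge1}C^{-n}t^n,\qquad \rho'=(C-1)\sum_{n\ge1}C^{-n}\rho\,t^{n-1}
\]
converge in operator norm. We have $v=(C-1)t(C-t)^{-1}$, and so
\[
1-v=C(1-t)(C-t)^{-1}=Cq\sigma(C-t)^{-1}.
\]
This factors through $Z$, so $v$ is a stable identity. By Lemma \ref{l:step}(2) we have $q^{**}\rho'=v$. For $x\in F'$, Lemma \ref{l:step}(3) applied to the vectors $t^{n-1}x$ gives
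\[
\|\rho'x\|\le(C-1)\sum_{n\ge1}\bigl(C^{-(n-1)}\|t^{n-1}x\|-C^{-n}\|t^nx\|\bigr)=(C-1)\|x\|,
\]
because the sum telescopes and $C^{-n}\|t^nx\|\to0$. As $Z^{**}$ is an $L$-space and $\|q^{**}\|\le1$, it follows that $\gamma(v)\le C-1$.
\end{proof}

\begin{lem}\label{l:upper}
Let $n\ge0$ be an integer, and suppose that $F$ has a stable identity $u$ with $\gamma(u)<n+2$. Then $\cd F\le n$. In particular, $\cd F\le\gamma(F)-1$ for every nonzero flat space $F$.
\end{lem}

\begin{proof}
We use induction on $n$. Choose $C>1$ with $\gamma(u)<C<n+2$, and apply Lemma \ref{l:step}.

If $n=0$, then $\|t\|\le C/2<1$. So $1-t$ is invertible, and $\sigma(1-t)^{-1}$ is a right inverse of $q$. Thus $F$ is isomorphic to a complemented subspace of $Z$, and is therefore cotorsion.

If $n\ge1$, then by Lemma \ref{l:average} the space $F'$ has a stable identity $v$ with $\gamma(v)<n+1$. By induction $\cd F'\le n-1$, and \eqref{e:shift} gives $\cd F\le n$.

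For the last assertion take $u=1_F$ and $n=\lfloor\gamma(F)\rfloor-1$.
\end{proof}

For the reverse inequality in Theorem B we need to know how $\gamma$ behaves under kernels and extensions.

\begin{lem}\label{l:kernel}
If $F$ is flat and $K$ is the kernel of a metric surjection $p\colon\ell_1(\Gamma)\to F$, then $\gamma(K)\le\gamma(F)+1$.
\end{lem}

\begin{proof}
The operator $p^*$ is an isometry of $F^*$ onto $K^\perp\subseteq\ell_\infty(\Gamma)$. By Lemma \ref{l:dual}, for each $\varepsilon>0$ there is a projection $Q$ of $\ell_\infty(\Gamma)$ onto $K^\perp$ with $\|Q\|\le\gamma(F)+\varepsilon$. Then $1-Q$ induces a right inverse of the quotient map $\ell_\infty(\Gamma)\to\ell_\infty(\Gamma)/K^\perp=K^*$, of norm at most $1+\gamma(F)+\varepsilon$. Hence $\lambda(K^*)\le1+\gamma(F)+\varepsilon$.
\end{proof}

\begin{lem}\label{l:renorm}
Let $0\to K\xrightarrow{i}E\xrightarrow{p}F\to0$ be exact with $K$ and $F$ flat, and let $\varepsilon>0$. Then $E$ has an equivalent norm for which $\gamma(E)\le\max\{\gamma(K),\gamma(F)\}+\varepsilon$.
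\end{lem}

\begin{proof}
Let $B=\{x\in E:\|x\|\le R,\ \|px\|\le1\}$, where $R$ is so large that $p(B)$ is the closed unit ball of $F$. For $f\in E^*$ put $N(f)=\sup_{x\in B}|f(x)|$. Then $N(p^*g)=\|g\|$ for $g\in F^*$. By Lemma \ref{l:pure}(1), $i^*$ has a right inverse $s\colon K^*\to E^*$. Choose $c>0$ with $N(sh)\le c\|h\|$ for all $h\in K^*$.

Fix $M>c$ and put $\delta=c/M$. Let $B_K$ be the unit ball of $K$, and give $E$ the equivalent norm whose unit ball is the closed convex hull of $B\cup M\,i(B_K)$. The dual norm is
\[
|f|=\max\{N(f),\,M\|i^*f\|\}.
\]
Each $f\in E^*$ is uniquely of the form $p^*g+sh$. Put $m=\max\{\|g\|,M\|h\|\}$. Since $i^*f=h$ and $\bigl|N(f)-\|g\|\bigr|\le c\|h\|\le\delta m$, we get
\[
(1-\delta)m\le|f|\le(1+\delta)m.
\]
So $(E^*,|\cdot|)$ is $\frac{1+\delta}{1-\delta}$-isomorphic to $F^*\oplus_\infty K^*$, and $\lambda(F^*\oplus_\infty K^*)=\max\{\lambda(F^*),\lambda(K^*)\}$. Now take $M$ large and apply Lemma \ref{l:dual}.
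\end{proof}

\begin{lem}\label{l:lower}
Let $F$ be flat with $\cd F\le n$, and let $\varepsilon>0$. Then $F$ is isomorphic to a complemented subspace of a space $G$ with $\gamma(G)\le n+1+\varepsilon$.
\end{lem}

\begin{proof}
By Lemma \ref{l:pure}(4) there is an exact sequence $0\to F\xrightarrow{a}Z\xrightarrow{q}F'\to0$ with $Z$ an $L$-space and $F'$ flat. If $n=0$ it splits, and we take $G=Z$.

Let $n\ge1$. Then $\cd F'\le n-1$ by \eqref{e:shift}. By induction there are a space $G'$ with $\gamma(G')\le n+\varepsilon/2$ and operators $\iota\colon F'\to G'$, $r\colon G'\to F'$ with $r\iota=1$. Take a metric surjection $p\colon\ell_1(\Gamma)\to G'$, and let $K$ be its kernel. By Lemma \ref{l:kernel}, $\gamma(K)\le n+1+\varepsilon/2$. Form the pullback
\[
G=\{(y,z)\in\ell_1(\Gamma)\oplus Z:\ py=\iota qz\}.
\]
There is an exact sequence $0\to K\to G\to Z\to0$. So by Lemma \ref{l:renorm} we can renorm $G$ to have $\gamma(G)\le n+1+\varepsilon$.

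Since $\ell_1(\Gamma)$ is projective, there is $h\colon\ell_1(\Gamma)\to Z$ with $qh=rp$. For $(y,z)\in G$ we have $q(z-hy)=qz-r\iota qz=0$, so $z-hy\in aF$. The operator $(y,z)\mapsto a^{-1}(z-hy)$ is a left inverse of the operator $F\to G$, $x\mapsto(0,ax)$.
\end{proof}

The first half of the next proof is a standard application of the lifting principle; compare \cite{L70,CCG}.

\begin{lem}\label{l:D}
For every $k\ge0$ we have $\cd D_k\ge k$ and $\gamma(D_k)\le k+1$, and $D_k\ne0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:kernel} and induction, $D_k$ is flat with $\gamma(D_k)\le k+1$. We claim that no $D_k$ is projective. A separable projective space embeds in $\ell_1$, whereas $D_0=L_1[0,1]$ contains $\ell_2$. If $k\ge1$ and $D_k$ is projective, then it is isomorphic to a complemented subspace of $\ell_1$, and hence is cotorsion. Then
\begin{equation}\label{e:D}
0\longrightarrow D_k\longrightarrow\ell_1\longrightarrow D_{k-1}\longrightarrow0
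\end{equation}
splits, and $D_{k-1}$ is projective. The claim follows by induction.

In particular $D_k\neq0$, and \eqref{e:D} never splits. Dimension shifting gives
\[
\Ext^k(D_0,D_k)\cong\Ext^1(D_{k-1},D_k)\ne0\qquad(k\ge1),
\]
so $\cd D_k\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{l:upper}, $\cd F$ is finite. If $F$ is isomorphic to a complemented subspace of a flat space $G$, the same lemma gives $1+\cd F\le1+\cd G\le\gamma(G)$. Lemma \ref{l:lower} shows that the infimum is at most $1+\cd F$. Finally, Lemmas \ref{l:upper} and \ref{l:D} give
\[
k+1\le1+\cd D_k\le\gamma(D_k)\le k+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary C]
If $D_k$ is isomorphic to a complemented subspace of an $\sL_{1,\lambda}$-space $G$, then $k+1\le\gamma(G)\le\lambda$ by Theorem B and Lemma \ref{l:dual}. The other assertions follow, since the $D_k$ are separable $\sL_1$-spaces.
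\end{proof}

\section{Not all Banach spaces have flat precovers}

We begin with precovers by $L$-spaces, which always exist. As for modules \cite{BBE}, the point is to reduce to a set of objects of bounded size.

\begin{lem}\label{l:Lprecover}
Every Banach space $Y$ has a precover $\pi\colon Z\to Y$ with respect to the class of $L$-spaces, and $\pi$ is surjective.
\end{lem}

\begin{proof}
Let $\kappa$ be an infinite cardinal with $\kappa\ge\operatorname{card}Y^*$. Let $\mathcal S$ be a set of representatives of the isometry classes of $L$-spaces of density at most $\kappa$. Let $Z$ be the $\ell_1$-sum of the spaces $S$ over all pairs $(S,g)$ with $S\in\mathcal S$ and $g\colon S\to Y$ a contraction. Let $\pi$ be equal to $g$ on the summand indexed by $(S,g)$. Then $Z$ is an $L$-space, and $\pi$ is surjective because $\mathbb R$ is an $L$-space.

We show that every contraction $f\colon W\to Y$ from an $L$-space lifts to a contraction $W\to Z$. By Lemma \ref{l:L}(1) we may assume that $W=L_1(\Omega,\Sigma,\mu)$ with $\mu$ a probability measure. Choose a representative of each element of $f^*(Y^*)\subseteq L_\infty(\mu)$, and let $\Sigma_0\subseteq\Sigma$ be the $\sigma$-algebra generated by these functions. Then $S=L_1(\Omega,\Sigma_0,\mu)$ has density at most $\kappa$. Let $\mathbb E\colon W\to S$ be the conditional expectation. For $y^*\in Y^*$ and $w\in W$,
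\[
\langle y^*,f\mathbb Ew\rangle=\int(f^*y^*)\,\mathbb Ew\,d\mu=\int(f^*y^*)\,w\,d\mu=\langle y^*,fw\rangle .
\]
Hence $f=f|_S\circ\mathbb E$. Identifying $S$ with a member of $\mathcal S$, we obtain the lifting by composing $\mathbb E$ with the inclusion of the summand indexed by $(S,f|_S)$.
\end{proof}

\begin{lem}\label{l:cot}
If $Y$ is cotorsion, there is an exact sequence $0\to K\to Z\to Y\to0$ with $Z$ an $L$-space and $K$ cotorsion.
\end{lem}

\begin{proof}
Take $\pi\colon Z\to Y$ as in Lemma \ref{l:Lprecover}, and let $K=\Ker\pi$. Let $F$ be flat. By Lemma \ref{l:pure}(4), $F$ embeds in an $L$-space $W$ with $W/F$ flat. Every operator $F\to Y$ extends to $W$, because $\Ext^1(W/F,Y)=0$, and the extension lifts through $\pi$. So the first map in the exact sequence
\[
\Hom(F,Z)\to\Hom(F,Y)\to\Ext^1(F,K)\to\Ext^1(F,Z)=0
\]
is surjective, and $\Ext^1(F,K)=0$.
\end{proof}

In the following proof, the implications (3)$\Rightarrow$(4) and (2)$\Rightarrow$(3) adapt arguments of Salce \cite{S} and of Auslander and Buchweitz \cite{AB}.

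\begin{proof}[Proof of Theorem A]
(4)$\Rightarrow$(1). For flat $F'$ we have $\Ext^1(F',Y)=0$, so $\Hom(F',F)\to\Hom(F',X)$ is surjective.

(1)$\Rightarrow$(2). Let $\pi\colon F\to X$ be a flat precover. By Lemma \ref{l:upper}, $n=\cd F$ is finite. Let $H$ be flat, and take an exact sequence
\[
0\to H'\to P_n\to\cdots\to P_0\to H\to0
\]
in which each $P_i$ is of the form $\ell_1(\Gamma)$. Then $H'$ is flat. Every element of $\Ext^{n+1}(H,X)$ is represented by an operator $H'\to X$, and this operator factors through $\pi$. So $\Ext^{n+1}(H,X)$ is a quotient of $\Ext^{n+1}(H,F)=0$. Thus $\cd X\le n$.

(3)$\Rightarrow$(4). Let $0\to X\to Y\to F\to0$ be as in (3), and take $0\to K\to Z\to Y\to0$ from Lemma \ref{l:cot}. Let $M\subseteq Z$ be the preimage of $X$. We have exact sequences
\[
0\to M\to Z\to F\to0\qquad\text{and}\qquad0\to K\to M\to X\to0.
\]
By the first one and Lemma \ref{l:pure}, $M$ is flat. So the second one is as in (4).

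(2)$\Rightarrow$(3). We use induction on $n=\cd X$. If $n=0$, take $Y=X$ and $F=0$. If $n\ge1$, choose an exact sequence $0\to X\to J\to X'\to0$ with $J=\ell_\infty(\Gamma)$. Then $\cd X'\le n-1$ by \eqref{e:shift}. By induction and the implication (3)$\Rightarrow$(4), there is an exact sequence $0\to K\to F\to X'\to0$ with $K$ cotorsion and $F$ flat. The pullback $Y$ of $J\to X'$ and $F\to X'$ fits into exact sequences
\[
0\to K\to Y\to J\to0\qquad\text{and}\qquad0\to X\to Y\to F\to0.
\]
By the first one, $Y$ is cotorsion. So the second one is as in (3).

Finally, let $X=(\bigoplus_{k\ge1}D_k)_{\ell_1}$. This is a subspace of $(\bigoplus_{k\ge1}\ell_1)_{\ell_1}=\ell_1$, and each $D_k$ is complemented in it. By Lemma \ref{l:D}, $\cd X\ge\cd D_k\ge k$ for every $k$. So $X$ fails (2), and has no flat precover.
\end{proof}

\end{document}
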